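# Spectral unions of ten intervals tile the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jorgensen, Pedersen and Tian determined when a selfadjoint momentum operator on two intervals has an orthogonal eigenbasis of exponentials, and showed that the two intervals then tile ℝ. The tiling conclusion was recently extended to five intervals. We prove it for ten intervals and give an explicit criterion for spectrality in terms of the endpoints.

## 1. Introduction

Write e(x) = exp(2πix). A bounded set Ω ⊂ ℝ is *spectral* if L²(Ω) has an orthogonal basis of exponentials e(λx). For a finite union of intervals, this says that some selfadjoint realization of (2πi)⁻¹d/dx has an orthogonal eigenbasis of exponentials. Fuglede's conjecture asserts that Ω is spectral if and only if it tiles ℝ by translations.

### Previous results

The implication "spectral ⇒ tile" is known for:

- two intervals: Łaba [Ł1], and Jorgensen–Pedersen–Tian [JPT] by operator methods;
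- three intervals: Shi [Sh];
- four and five intervals: Bell [B1, B2].

Bell [B2] also treats unions whose lengths satisfy at most four independent rational relations, and sets of at most seven integers. In cyclic groups the implication is known for square-free orders (Tan–Zhang [TZ]) and for orders pᵃqᵇ (Song–Wang [SW], extending Malikiosis [M]).

The converse implication on ℝ follows, through [Ł2, DL], from the recent proofs of the Coven–Meyerowitz conjecture by Prajapati [P] and by Li et al. (see [SW]).

### New results

**Theorem 1.** Let Ω be a union of m ≤ 10 disjoint bounded intervals (a_j, b_j). If Ω is spectral, then Ω tiles ℝ by translations. Moreover, Ω is spectral if and only if there are c > 0 and a finite set 𝒮 of prime powers such that

|Ω| = c ∏_{pⁱ∈𝒮} p  and  Σ_j e(a_jξ/c) = Σ_j e(b_jξ/c)  (1)

for every rational ξ whose reduced denominator is a product, possibly empty, of pairwise coprime elements of 𝒮.

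The two families found in [JPT] correspond to 𝒮 = ∅ and 𝒮 = {2ⁱ}. Together with the converse quoted above, Theorem 1 gives Fuglede's conjecture for ten intervals. We do not settle eleven or more intervals, and Theorem 1 does not contain Bell's theorem on rational relations.

The method also extends Bell's range of cardinalities from 7 to 14, and to infinitely many larger values.

**Theorem 2.** Every spectral set of integers of cardinality 2ᵃqᵇ, with q an odd prime, tiles ℤ.

The main new tool is a structure lemma for spectral pairs in cyclic groups (Lemma 2). It divides the p-adic digits into active and passive ones, and passive digits can be deleted. A spectral set tiles if, for each odd p, the number of active digits is at most the exponent of p in its cardinality. We show that violating this bound requires more than twenty endpoints.

### Results used without proof

- **(F1)** Every spectrum of a bounded measurable subset of ℝ is periodic [IK].
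- **(F2)** If A ⊂ ℤ and Γ ⊂ ℝ are finite and (e(aγ)) is a multiple of a unitary matrix, then Γ − Γ ⊂ ℚ (Fu–Song [FS]).
- **(F3)** Spectral subsets of ℤ_N tile when N = 2ᵃ3ᵇ with b ≤ 6 [M]. For Theorem 2 only, we use this for all N = pᵃqᵇ [SW].
- **(F4)** If S tiles ℤ_N, then the number of powers pʲ | N with Φ_{pʲ}(z) dividing Σ_{s∈S} zˢ equals ν_p(|S|) [CM].

Here ν_p is the p-adic valuation and Φ_d is the d-th cyclotomic polynomial. The papers [FS] and [SW] are preprints.

## 2. The structure at an odd prime

Write ℤ_N = ∏ ℤ/p^{k_p}. Identify the dual group with the same product through

⟨x,λ⟩ = ∏_p e(x_pλ_p/p^{k_p}).

A pair (A,Λ) with |A| = |Λ| = n is a *spectral pair* if H = n^{-1/2}(⟨a,λ⟩) is unitary.

Fix an odd prime p and put k = k_p. In this section H may be any unitary n × n matrix of the form

H(a,λ) = n^{-1/2} e(a_pλ_p/pᵏ) κ(a,λ),  (2)

where the κ(a,λ) are roots of unity of order prime to p. Its rows v_a form an orthonormal basis of ℂ^Λ.

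For 0 ≤ i ≤ k we use two kinds of sets.

- An *i-node* is a residue class of ℤ_N modulo pⁱ. For i < k it has p *children*, which are (i+1)-nodes.
- An *i-class* is the set, possibly empty, of λ ∈ Λ with a given residue λ_p modulo p^{k−i}. An (i+1)-class has p *children*, which are i-classes.

Put P_u = Σ_{a∈A∩u} v_a v_a\*. For t ⊂ Λ, let E_t be the coordinate projection onto t, and call β_t = |t|/n the *mass* of t. All diagonal entries of P_u equal |A∩u|/n, so

tr(P_uE_t) = |A∩u| β_t.  (3)

Two rows a, b have *level i* if they lie in different children of one i-node. Two columns λ, μ have *level i* if they lie in different children of one (i+1)-class. For such pairs, an i-class t and an (i+1)-node y, put

g_t(a,b) = Σ_{λ∈t} κ(a,λ)/κ(b,λ),  f_y(λ,μ) = Σ_{a∈A∩y} κ(a,λ)/κ(a,μ).

**Lemma 1.** The number g_t(a,b) depends only on the parent of t, and f_y(λ,μ) depends only on the parent of y. If u is an i-node and t is an i-class, then P_u and E_t commute.

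*Proof.* Orthogonality of columns gives Σ_y f_y ζʸ = 0, where ζ = e((λ_p−μ_p)/pᵏ) has order p^{i+1}. The polynomial Φ_{p^{i+1}} is irreducible over the field generated by the values of κ. So it divides Σ_y f_y zʸ, which means that f_y depends only on y mod pⁱ. The argument for g_t is the same.

Columns λ, μ in different i-classes have some level j ≥ i. By the first part, Σ_a v_a(λ) conj(v_a(μ)) vanishes when summed over any j-node. Hence the (λ,μ) entry of P_u is zero. ∎

Call the level i ∈ {0,…,k−1} *passive* if P_y commutes with E_t for all (i+1)-nodes y and all i-classes t. Otherwise call it *active*.

For columns of level i, the (λ,μ) entry of P_y is e(y(λ_p−μ_p)/pᵏ) f_y(λ,μ)/n. So level i is passive if and only if all these f_y vanish. Under transposition of H, the passive levels i correspond to the passive levels k−1−i.

**Lemma 2.** For each i-node u and each (i+1)-class τ there is an integer ρ = ρ(u,τ) ≥ 0 with the following properties, for all children y of u and t of τ.

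(a) The range of P_yE_τ is an orthogonal sum V ⊕ R, independent of t, with dim V = ρ. The space R is E_t-invariant, and ‖E_t v‖² = ‖v‖²/p for v ∈ V.

(b) |A∩y| β_t ≡ ρ/p (mod 1).

(c) pρ = Σ |p g_t(a,b)/n|², summed over a, b ∈ A∩u with b_p − a_p ≡ pⁱ mod p^{i+1}.

(d) If ρ > 0, then some g_t(a,b) in (c) is not divisible by p^{ν_p(n)} in the ring of algebraic integers. In particular p | n.

*Proof.* Label the children by the residues y_j = u + jpⁱ and t_l = τ + lp^{k−i−1}, with j, l ∈ ℤ_p. Put ω = e(1/p) and X = Σ_l ωˡE_{t_l}. By Lemma 1, all P_{y_j} and E_{t_l} preserve K = ran(P_uE_τ), and X is unitary on K.

For a ∈ y_j and b ∈ y_{j'} with j ≠ j', and s = 1, 2, Lemma 1 gives

v_b\* Xˢ v_a = e((a_p−b_p)τ/pᵏ) · (g_t(a,b)/n) · Σ_l ω^{l(s+j−j')}.  (4)

Say that an operator on K has *degree* c if it maps each P_{y_j}K into P_{y_{j+c}}K. By (4), Xˢ has components only in degrees 0 and s. Write X = X₀ + X₁ accordingly.

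Since p is odd, the degree-one components of X\*X, XX\* and X² give

X₀\*X₁ = 0,  X₁X₀\* = 0,  X₀X₁ + X₁X₀ = 0.

By the first identity, X₀ and X₁ have orthogonal ranges. So the third gives X₀X₁ = X₁X₀ = 0.

We also have X₀\*X₀ + X₁\*X₁ = I on K. By the second identity, Q = X₁\*X₁ is therefore an orthogonal projection of degree 0, with X₁ = XQ and X₀ = X(I−Q). The relations X₀X₁ = X₁X₀ = 0 now say that Q commutes with X.

Put V_j = P_{y_j}QK and R_j = P_{y_j}(I−Q)K. Then XV_j = V_{j+1} and XR_j = R_j. Let ρ be the common dimension of the V_j. On K we have E_{t_l} = p⁻¹Σ_{s=0}^{p−1} ω^{−ls}Xˢ, which gives (a). Part (b) follows from (a) and (3).

Extend X₁ by zero on K^⊥. By (4), its possibly nonzero entries in the basis (v_a) are the numbers p g_t(a,b)/n in (c), up to roots of unity. So (c) is the identity tr Q = pρ.

Suppose all these g_t(a,b) are divisible by p^{ν_p(n)}. Then the entries of Q lie in p𝒪, where 𝒪 = ℤ_{(p)}[ζ] for a suitable root of unity ζ. Since Q = Qʲ for all j ≥ 1 and ⋂ pʲ𝒪 = 0, we get Q = 0. This proves (d). ∎

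The case k = 1, p ∤ n of (d) is the elimination theorem of [TZ]. Commuting projections attached to residue classes also appear in [SW].

Suppose ρ > 0 and let t ≠ t' be children of τ. Let P_V be the projection onto V. Both E_t and E_{t'} are injective on V, so

E_tP_yE_{t'} = E_tP_VE_{t'} ≠ 0.  (5)

Thus level i is passive if and only if all its numbers ρ(u,τ) vanish. At an active level i, some (i+1)-class has p nonempty children.

Call φ: A × Λ → ℤ[1/p] *p-admissible* if it is a sum of functions of the following two kinds:

- functions of the j-node of a and the j-class of λ, for some j;
- functions of the (i+1)-node of a and the i-class of λ, for some passive level i.

**Lemma 3.** Let (A,Λ) be a spectral pair. For each odd p | N let φ_p be p-admissible. Then the matrix with entries H(a,λ) e(Σ_p φ_p(a,λ)) is unitary.

*Proof.* First fix one p, and let H_θ(a,λ) = H(a,λ) e(θφ_p(a,λ)) for real θ. Rows with a_p = b_p remain orthogonal.

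If a, b have level j, then φ_p(a,·) − φ_p(b,·) is constant on (j+1)-classes when j is active, and on j-classes when j is passive. For each such class t, the projection E_t commutes with the projections of all (j+1)-nodes. Hence v_b\*E_tv_a = 0, and the two rows remain orthogonal. So H_θ is unitary.

Let q ≠ p be another odd prime. For θ ∈ ℤ[1/p], the matrix H_θ has the form (2) for q. By Lemma 2(c), each number ρ(u,τ) for q is the restriction to ℤ[1/p] of a continuous function of θ. It is integer-valued on this dense set, so it is constant.

Thus H₁ has the same passive q-levels as H, and φ_q is still admissible. We can therefore treat the primes one after another. ∎

**Lemma 4 (deletion).** Let (A,Λ) be a spectral pair, and choose any passive levels of any odd primes. For each chosen level i of p, delete digit i of a_p and digit k_p−1−i of λ_p in base p. This is injective on A and on Λ, and it produces a spectral pair in the corresponding smaller cyclic group.

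*Proof.* Write a_p = Σ a^{(j)}pʲ and λ_p = Σ λ^{(j)}p^{k−1−j}, with digits in {0,…,p−1}. Modulo 1,

a_pλ_p/pᵏ ≡ Σ_{j≤j'} a^{(j)}λ^{(j')}p^{j−j'−1}.

The same formula, with the retained levels renumbered, holds after deletion. The two expressions differ by a ℤ[1/p]-combination of terms a^{(j)}λ^{(j')} with j < j' and terms a^{(i)}λ^{(i)} with i passive. This difference is p-admissible, so Lemma 3 applies. A unitary matrix has no repeated rows or columns, which gives injectivity. ∎

**Proof of Theorem 2.** By (F2), the set maps injectively onto a spectral subset of some ℤ_N. By Lemma 2(d), all levels of the odd primes other than q are passive. Delete them. The set then maps injectively onto a spectral subset of a cyclic group of order 2ʲqˡ. This image tiles by (F3), so the original set tiles ℤ. ∎

## 3. A criterion for tiling

For a spectral pair (A,Λ), let r_p be the number of active levels of the odd prime p. Call the pair *tame* if r_p ≤ ν_p(n) for every odd p.

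For every prime p, including 2, put

I_p = { 0 ≤ i < k_p : Σ_{λ∈Λ} e(pⁱλ_p/p^{k_p}) = 0 }.

Each i ∈ I_p gives a different cyclotomic factor of Σ_λ z^{λ_p}, with value p at z = 1. Hence p^{|I_p|} divides n.

Let B be the set of x ∈ ℤ_N such that digit i of x_p is zero for all p and all i ∈ I_p. This is a standard complement in the sense of [CM]. It depends only on Λ.

**Proposition 5.** If (A,Λ) is tame, then n = ∏ p^{|I_p|} and A ⊕ B = ℤ_N. Moreover, Σ_{a∈A} ⟨a,ξ⟩ = 0 whenever ξ ≠ 0 and each ξ_p is either zero or of order p^{i+1} with i ∈ I_p.

*Proof.* Put J₂ = I₂, and for odd p let J_p be the set of active levels. Put M = ∏_{p odd} p^{r_p}.

Delete all passive levels. Two rows that now have the same odd coordinates are orthogonal, so ν₂(a₂−b₂) ∈ I₂. Thus at most 2^{|I₂|} rows share their odd coordinates, and n ≤ 2^{|I₂|}M. By tameness, 2^{|I₂|}M divides n. Hence n = ∏ p^{|J_p|}.

We claim that any two distinct a, b ∈ A satisfy ν_p(a_p−b_p) ∈ J_p for some p. Suppose this fails for all odd p. For each odd p with a_p ≠ b_p, the level i of the pair is then passive. Define

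φ_p(x,λ) = the fractional part of (b_p−a_p)λ_p/p^{k_p}

for x in the (i+1)-node of a, and φ_p = 0 elsewhere. This function is p-admissible. In the unitary matrix of Lemma 3, the ratio of rows a and b is e((a₂−b₂)λ₂/2^{k₂}). Their orthogonality gives ν₂(a₂−b₂) ∈ I₂, which proves the claim.

Define B_J like B, with J_p in place of I_p. By the claim, (A−A) ∩ (B_J−B_J) = {0}. Also |A||B_J| = N. Hence A ⊕ B_J = ℤ_N.

The character sum of B_J at ξ is

∏_p ∏_{j∉J_p} Σ_{c=0}^{p−1} e(cpʲξ_p/p^{k_p}).

It vanishes only if some ξ_p has order p^{j+1} with j ∉ J_p. This proves the proposition with J_p in place of I_p.

Finally, apply this result to the transposed pair, which is also tame. It gives J_p ⊂ I_p for odd p. Since p^{|I_p|} divides n, we conclude that J_p = I_p. ∎

## 4. Endpoints

Let (A,Λ) be a spectral pair in ℤ_N. Define v_x = n^{-1/2}(⟨x,λ⟩)_λ for all x ∈ ℤ_N, and let U = diag(⟨1,λ⟩). Then Uv_x = v_{x+1}, and (A+1,Λ) is also a spectral pair.

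The *endpoints* of A are the elements of L = A∖(A+1) and L' = (A+1)∖A. For a residue class u modulo a divisor d of N, put

w_u = |L∩u| + |L'∩u|,

σ_u = |L∩u| − |L'∩u| = |A∩u| − |A∩(u−1)|.

Let P'_u = UP_{u−1}U\*. This is the projection P_u for the set A+1. Put

T_u = P_u − P'_u = Σ_{x∈L∩u} v_xv_x\* − Σ_{x∈L'∩u} v_xv_x\*.

The diagonal entries of T_u equal σ_u/n, and Σ_{u mod d} T_u = 0.

**Lemma 6.** Let S ⊂ Λ, and suppose E_S commutes with T_u. Then rank(T_uE_S) ≤ β_S w_u. If moreover σ_u = 0 and T_uE_S ≠ 0, then this rank is at least 2.

*Proof.* The last formula for T_u writes it as Π − Π', a difference of two orthogonal projections. The operator Π + Π' − I anticommutes with Π − Π' (a classical identity, see [ASS]). So ψ\*(Π+Π')ψ = 1 for every unit eigenvector ψ of T_u with nonzero eigenvalue.

Summing over an orthonormal eigenbasis of ran E_S gives

rank(T_uE_S) ≤ tr((Π+Π')E_S) = β_S w_u.

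For the second statement, a nonzero Hermitian matrix of trace zero has rank at least 2. ∎

The next lemma adapts to residue classes the cofactor identity of Bell [B1] for the secular determinant used by Shi [Sh]. Put

Δ_S(z) = ∏_{λ∈S} (1 − z⟨1,λ⟩).

Let H_d be the subgroup of order d of the dual group. If Δ_S is a polynomial in zᵈ, then S is H_d-invariant.

**Lemma 7.** Suppose E_S commutes with P_u for all classes u mod d, and zˢ occurs in Δ_S with nonzero coefficient. Then the vector (s|A∩u|/n)_u is an affine combination of integer vectors (n_u)_u that satisfy

Σ_u n_u = s,  |2(n_u − n_{u−1}) − tr(T_uE_S)| ≤ rank(T_uE_S) for all u.  (6)

*Proof.* Work on ran E_S, which is the orthogonal sum of the spaces Y_u = ran(P_uE_S). In an orthonormal basis adapted to this sum, expand

det(I − U Σ_u z_uP_u) = Σ_𝐧 c_𝐧 ∏_u z_u^{n_u}.

If c_𝐧 ≠ 0, then U has a nonzero principal minor that uses n_u basis vectors from each Y_u.

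Put Y'_u = UY_{u−1}, and let δ and δ' be the codimensions of Y_u ∩ Y'_u in Y_u and in Y'_u. The block of U from Y_{u−1} to Y_u^⊥ has rank δ'. The block from Y_{u−1}^⊥ to Y_u has rank δ. Independence of the columns and of the rows of the minor gives

−δ' ≤ n_u − n_{u−1} ≤ δ.

Since δ + δ' = rank(T_uE_S) and δ − δ' = tr(T_uE_S), this is the inequality in (6).

Now apply z_u∂/∂z_u to the determinant and set all variables equal to z. In the coordinate basis U is diagonal and P_u has constant diagonal. So the result is (|A∩u|/n) zΔ_S'(z). Comparing coefficients of zˢ gives

Σ c_𝐧 n_u = (s|A∩u|/n) Σ c_𝐧,

where both sums run over the vectors 𝐧 of total s. By hypothesis Σ c_𝐧 ≠ 0. ∎

Fix again an odd prime p. Let ℓ ≤ k be the largest integer such that A is equidistributed modulo p^ℓ.

**Lemma 8.** Let i ≥ ℓ. Let τ be an (i+1)-class with ρ(u₀,τ) > 0 for some i-node u₀, and let t ≠ t' be children of τ. Then there is an i-node u such that E_tT_yE_{t'} ≠ 0 for every child y of u.

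*Proof.* By (5), there are λ ∈ t and μ ∈ t' such that f_y = f_y(λ,μ) is not identically zero in y. Put χ(x) = κ(x,λ)/κ(x,μ). This is a character of ℤ_N of order prime to p.

Up to a nonzero factor, the (λ,μ) entry of T_y is f_y − χ(1)f_{y−1}. By Lemma 1, this depends only on the parent of y.

Suppose it vanished for all y. Then χ(1)^{p^{i+1}} = 1, so χ is trivial. Hence f_y = |A∩y|, and this number is constant in y. That contradicts i ≥ ℓ. ∎

Call the p classes of Λ modulo p the *top classes*. They are the (k−1)-classes. Say that Λ is *balanced* if they all have mass 1/p.

**Lemma 9.** Let t, t' be two top classes of smallest mass. Suppose a k-node y has |L∩y| = |L'∩y| = 1 and E_tT_yE_{t'} ≠ 0. Then Λ is balanced.

*Proof.* The spaces W = ran P_y and W' = ran P'_y share the hyperplane Z spanned by the v_a with a ∈ A ∩ (A+1) ∩ y. Put π = E_t + E_{t'}, and write W = V ⊕ R as in Lemma 2(a).

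The orthogonal projection onto πW is (p/2)πP_Vπ + πP_R. Its (t,t') block is (p/2)E_tP_yE_{t'}. The same holds for W'. So the hypothesis gives πW ≠ πW', and by symmetry we may assume πW ≠ πZ. Then W ∩ ker π ⊂ Z.

Let x be the point of L∩y. Write v_x = v₁ + v₂ with v₁ ∈ V and v₂ ∈ R. For a top class t'' ≠ t, t', the vector E_{t''}v₂ lies in W ∩ ker π. It is therefore orthogonal to v_x, which forces E_{t''}v₂ = 0.

Hence β_{t''} = ‖E_{t''}v_x‖² = ‖v₁‖²/p, while β_t and β_{t'} are at least ‖v₁‖²/p. Since p ≥ 3 and t, t' have the smallest masses, all masses are equal. ∎

## 5. Sets with at most ten runs are tame

**Proposition 10.** If (A,Λ) is a spectral pair in ℤ_N and |A∖(A+1)| ≤ 10, then the pair is tame.

*Proof.* There are at most 20 endpoints. Suppose r_p > ν := ν_p(n) for some odd p.

Delete the passive levels of p above its largest active level. This replaces A by its injective image in a quotient of ℤ_N, so it does not increase the number of endpoints. Active levels stay active, because the nonzero numbers f_y(λ,μ) at those levels are unchanged. So we may assume that level k−1 is active.

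**Step 0: preliminary bounds.** Let D_i be the least common denominator of the masses of the i-classes, and put D = D_{k−1}. Then D_{i+1} | D_i and D ≥ p. By Lemma 1 and (3),

D_i divides |A∩u| and σ_u for every i-node u.  (7)

In particular p^ℓD_ℓ divides n. Let r be the number of active levels i ≥ ℓ. Then

ℓ + ν_p(D_ℓ) ≤ ν < r_p ≤ ℓ + r.  (8)

So r ≥ 1 and ℓ ≤ k−1.

By the choice of ℓ, two children of some ℓ-node contain different numbers of points of A. The difference is a sum of distinct σ_y, so it is at most |L| ≤ 10. By Lemma 2(b) it is a multiple of D_ℓ. On the other hand, each active level splits some class into p nonempty parts. Therefore

1 + r(p−1) ≤ D_ℓ ≤ 10.  (9)

For each j > ℓ there are j-nodes y₊ and y₋ with σ_{y₊} > 0 > σ_{y₋}.

Call a node y *heavy* if σ_y ≠ 0 or w_y ≥ 4. Note that w_y is even when σ_y = 0. We have two sources of heavy nodes.

- **(H1)** If i is active and ℓ ≤ i ≤ k−2, then some i-node has p heavy children. Indeed, Lemma 8 gives an i-node whose children y all have T_y ≠ 0. Each T_y commutes with E_t for every top class t, and β_t < 1. So if σ_y = 0, then Lemma 6 gives w_y > 2.
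- **(H2)** If Λ is not balanced, then some (k−1)-node u\* has p heavy children. This follows from Lemmas 8 and 9.

**Step 1: the following situation is impossible.**

(∗) Λ is not balanced, and D divides |A∩y| for every k-node y.

Assume (∗). Then D ≥ p+1 ≥ 4, and D divides σ_y for every node. So every heavy node contains at least 4 endpoints.

The k-nodes y₊ and y₋ contain at least D endpoints each. Among any J disjoint heavy nodes, at least J−2 are disjoint from both. Hence

2D + 4(J−2) ≤ 20.  (10)

By (H2) we may take J = p. This forces p = 3. Also w_{u\*} ≥ 12.

*Suppose r ≥ 2.* Take an active level i with ℓ ≤ i ≤ k−2. At least two of the heavy (i+1)-nodes from (H1) are disjoint from u\*. So we may take J = 5 in (10), and D = 4.

There are at least five nonempty i-classes, so D_i = 8 by (9). Since 3 ∤ 8, Lemma 2(b) shows that 8 divides |A∩y| for all (i+1)-nodes y. Thus the (i+1)-nodes y₊ and y₋ contain at least 8 endpoints each. A third (i+1)-node is heavy, and some (i+1)-node contains u\*. This requires at least 12 + 8 + 4 = 24 endpoints, a contradiction.

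*Suppose r = 1.* Then ν = ℓ by (8). Let t be a top class of smallest mass, so β_t < 1/3. Put d = 3^ℓ.

All ℓ-nodes have σ_u = 0, and at most 8 endpoints lie outside u\*. By Lemma 6, an ℓ-node u disjoint from u\* with T_uE_t ≠ 0 has w_u > 6 and rank(T_uE_t) = 2. So there is at most one such node. Since Σ_u T_u = 0, either all T_uE_t vanish, or exactly two are nonzero and have rank 2.

Apply Lemma 7 with S = t. In the first case every vector satisfying (6) is constant. In the second case it has the form b + ε1_C, where b ∈ ℤ, ε ∈ {−1,0,1}, and C is a fixed nonempty proper arc of ℤ/d. Since d is odd, the total s = bd + ε|C| determines the vector. By Lemma 7 that vector is constant.

So in both cases d | s for every exponent s of Δ_t, and t is H_d-invariant. The function κ(a,·) is constant on cosets of H_d. Hence every g_t(a,b) at level k−1 is divisible by d = 3^ν. This contradicts Lemma 2(d).

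**Step 2: only one configuration remains.** If p ∤ D, then (∗) holds by Lemma 2(b). So p | D, and r ≥ 2 by (8).

Let i be any active level with ℓ ≤ i ≤ k−2. By (7), the (i+1)-nodes y₊ and y₋ contain at least D_{i+1} endpoints each. By (H1), a third (i+1)-node contains at least min(D,4) ≥ 3 endpoints. Hence

D ≤ D_{i+1} ≤ 8.  (11)

Suppose D = p. Each such level i splits a class of mass at most 1/p into p nonempty parts, so D_i ≥ p². By (9), p = 3 and D_ℓ = 9. By (8), r ≥ 3. So there are active levels ℓ ≤ i < i' ≤ k−2. Then D_{i+1} ≥ D_{i'} ≥ 9, contradicting (11).

Hence 2p ≤ D ≤ 8. With (8) and (9), this gives

p = 3,  D = D_ℓ = 6,  r = 2,  ν = ℓ + 1.

If the top masses were 1/6, 2/6, 3/6, then Lemma 2(b) would give (∗). So they are 1/6, 1/6, 4/6. Put h = n/6.

**Step 3: each top class t of mass 1/6 is a coset of H_h.** Since ℓ ≤ k−2, (7) shows that exactly one (k−1)-node u₊ has σ = 6 and exactly one (k−1)-node u₋ has σ = −6.

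All other (k−1)-nodes have σ_u = 0 and w_u ≤ 8. For these, T_uE_t = 0 by Lemma 6. Therefore T_{u₊}E_t = −T_{u₋}E_t. This matrix has trace 1. One of u₊, u₋ has at most 10 endpoints, so it has rank 1 by Lemma 6.

Let C be the arc of ℤ/3^{k−1} from u₊ to u₋−1. Then |A∩u| = 6(b₀ + 1_C(u)) for some integer b₀. The vectors satisfying (6) for S = t have the form b + ε1_C with ε ∈ {0,1}, and each is determined by its total s.

If zˢ occurs in Δ_t, then Lemma 7 gives b + ε1_C = (s/h)(b₀ + 1_C). So s = εh. Thus Δ_t = 1 + czʰ with c ≠ 0. This shows that h | N and that t is a coset of H_h.

**Step 4: Λ is invariant under H_d, where d = h/gcd(h,12).** In this step u denotes a residue class modulo h.

Let λ lie in one of the two small top classes. For ξ ∈ H_h and μ ∈ Λ we have λ+ξ ∈ Λ. The (λ+ξ, μ) entry of Σ_u T_u = 0 reads

Σ_u ⟨u,ξ⟩ T_u(λ,μ) = 0.

By Fourier inversion, row λ of every T_u vanishes. Hence σ_u = 0 for all u, so A is equidistributed modulo h. Moreover T_u is supported on the top class of mass 4/6, so Lemma 6 gives

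rank T_u ≤ 2w_u/3.  (12)

The matrix T_{u₊}E_t of Step 3 is a circulant on the coset t. Its eigenvalues are the numbers

(|L∩u₊∩u| − |L'∩u₊∩u|)/6,  u mod h.

It has rank 1 and trace 1. So some class u₀ modulo h contains at least 6 points of L, and hence at least 12 endpoints.

At most 8 endpoints lie outside u₀. By (12) and Lemma 6, every other class with T_u ≠ 0 contains at least 4 of them. So either there are two such classes, each of rank 2, or there is at most one, of rank at most 5.

Apply Lemma 7 with S = Λ and modulus h. For a vector satisfying (6), put ε_u = n_u − n_{u−1}. Summation by parts gives

s ≡ −Σ_{u≠u₀} (u−u₀) ε_u  (mod h).  (13)

Ignoring coordinates that are always zero, the vector (ε_u)_{u≠u₀} lies in {−1,0,1}² or in {−2,…,2}. If zˢ occurs in Δ_Λ, then by Lemma 7 the zero vector is an affine combination of such vectors, each satisfying (13).

We may take these vectors affinely independent. By Cramer's rule the coefficients then have a common denominator at most 4. Indeed, twice the area of a triangle in [−1,1]² is at most 4, and so is the lattice length of a segment in either set. Combining the congruences (13) gives 12s ≡ 0 mod h. So Δ_Λ is a polynomial in zᵈ, as claimed.

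**Step 5: the contradiction.** The set A ∩ dℤ_N has n/d elements, and the corresponding rows of H are constant on cosets of H_d. So A ∩ dℤ_N and Λ/H_d form a spectral pair in dℤ_N ≅ ℤ_{N/d}. Its size is n' = 6·gcd(h,12).

Put δ = ν₃(gcd(h,12)) ∈ {0,1}. Then ν₃(n') = 1 + δ. Since ν₃(h) = ℓ, the 3-coordinate on Λ/H_d consists of the lowest k−ℓ+δ ternary digits of λ₃.

The classes defined by the lowest k−ℓ digits have masses in (1/6)ℤ, because D_ℓ = 6. The lowest digit already gives three nonempty classes. So at most one of the next k−ℓ−1 digits can split a class into three nonempty parts. The other digits among these k−ℓ−1 belong to passive levels of the new pair, and we delete them. We also delete all levels of the primes q ≥ 5. These are passive by Lemma 2(d), since q ∤ n'.

We obtain a spectral set Λ' of size n' in a cyclic group of order 2ᵃ3ᵇ with b ≤ 3. It tiles by (F3). By (F4), there are 1 + δ ternary digits that are uniformly distributed on every class of Λ' defined by the lower digits.

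The lowest digit is not one of them, since its distribution is 1/6, 1/6, 4/6. The intermediate digit, if one was retained, is not one of them, since it is constant on each top class of mass 1/6. Only δ digits remain. This contradiction proves the proposition. ∎

## 6. Proof of Theorem 1

For x ∈ [0,1) put A_x = {a ∈ ℤ : x + a ∈ Ω}. For f ∈ L²(Ω), γ ∈ ℝ and j ∈ ℤ,

∫_Ω f(y) e(−(γ+j)y) dy = ∫₀¹ e(−jx) e(−γx) Σ_{a∈A_x} f(x+a) e(−γa) dx.  (14)

Let Γ be a finite set whose elements are distinct modulo 1. By (14) and Parseval's identity on [0,1), the set Γ + ℤ is a spectrum of Ω if and only if |Ω|^{-1/2}(e(aγ))_{a∈A_x, γ∈Γ} is unitary for almost every x. This is the standard fibre criterion.

Taking f = 1 in (14) shows that (1) with c = 1 is equivalent to the following statement.

(1′) For almost every x, we have |A_x| = ∏_{pⁱ∈𝒮} p, and Σ_{a∈A_x} e(aξ) = 0 for all non-integer ξ of the type specified in Theorem 1.

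Suppose Ω is spectral. By (F1), after rescaling it has a spectrum Γ + ℤ with 0 ∈ Γ. By (F2), Γ ⊂ N⁻¹ℤ for some N. So Γ defines a set Λ of characters of ℤ_N.

For almost every x, the set A_x injects into ℤ_N and forms a spectral pair with Λ. It is a union of at most ten runs of consecutive integers, so the pair is tame by Proposition 10. By Proposition 5, A_x ⊕ B = ℤ_N, where B depends only on Λ. Hence Ω tiles ℝ with the translation set B + Nℤ. Proposition 5 also gives (1′) for

𝒮 = { p^{i+1} : p | N, i ∈ I_p }.

Conversely, assume (1), and rescale so that c = 1. Following [Ł2], put

Γ = { Σ_{pⁱ∈𝒮} j_{p,i}/pⁱ : 0 ≤ j_{p,i} < p }.

The difference of two distinct such sums is a non-integer of the specified type. So Γ has ∏_{pⁱ∈𝒮} p elements modulo 1. By (1′) and the fibre criterion, Γ + ℤ is a spectrum of Ω. ∎
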